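# Complete Conversion of an Atomic Bright Soliton into a Molecular Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a self-bound atomic Bose-Einstein condensate can turn permanently into a self-bound molecular condensate under constant photoassociation, with no trap and no pulse shaping. When the attractive atom-atom, atom-molecule and molecule-molecule couplings are in the ratio 2:3:4, the mean-field energy is a sum of squares. The atomic and molecular bright solitons are then joined by ground states of equal energy and particle number. A weak conversion term of dimensionless strength $\eta$ drives the condensate along this family, according to an explicit law that is valid for all time. At a suitable detuning, a purely atomic soliton is converted up to a residual fraction $O(\eta^2)$. There is also an exact solution that starts with molecular fraction $O(\eta^2)$ and converges to the pure molecular soliton, leaving neither atoms nor radiation. Both results hold in a window of couplings around 2:3:4, whose edge is found in closed form.

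## I. Introduction

Coherent coupling of atom pairs to a molecular level turns the reaction $A+A\rightleftharpoons A_2$ into a problem of nonlinear matter waves [1,2]. Its collective dynamics has been observed in degenerate gases [3]. A basic question is whether this reversible reaction can run to completion.

With one mode per species it can. The mean-field equations are then those of second-harmonic generation, whose sech-tanh solution depletes the pump entirely [4,5], provided the cubic nonlinearity is not too strong [6]. A localized cloud is harder, because its parts react at different rates and its shape must adjust. Simulations of pulsed Raman transfer in a trap give high but incomplete yields [7]. Transfer solutions are known for waves without second-order dispersion [8,9]. They are also known for small dispersing solutions of the purely quadratic system in two dimensions [10,11].

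Solitons are natural carriers for the transfer, and stationary and travelling atom-molecule solitons are well studied [1,12]. Modak, Das and Panigrahi [13] proposed complete state transfer through a bright atomic soliton bound to a gray molecular one. Their pair is a travelling wave on an infinite molecular background. Its atom number is therefore constant in time, and complete conversion appears only as the limit $\theta\to\pi/2$ of an angle fixed by the parameters.

Here we obtain the conversion as a time evolution of the same equations, at finite particle number. The mixing angle becomes a dynamical variable that runs from $0$ to $\pi/2$, and all other modes of the fields are controlled rigorously. To our knowledge this is the first proof of conversion of an atomic soliton into a molecular soliton in this model.

Several ingredients are borrowed. Completing the square in the energy is Bogomolny's device [14]. The stationary equations at our coupling ratio are those of the integrable 1:6:8 quartic oscillator [15], so we make no claim to the profiles as orbits of that oscillator. Slow motion on a manifold of energy minimizers goes back to Manton and Stuart [16], and the symplectic decomposition we use is standard [17].

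Section II introduces the model and the energy identity, and Sec. III constructs the solitons. Section IV derives the conversion law and states the main theorem, which is proved in Sec. V. We conclude in Sec. VI.

## II. System and Hamiltonian

With $\hbar=m=1$, the equations of Ref. [13] on the infinite line are

$$
\begin{aligned}
i\partial_t\phi_a&=-\tfrac12\partial_x^2\phi_a+(g_a|\phi_a|^2+g_{am}|\phi_m|^2)\phi_a+\sqrt2\,\alpha\phi_m\bar\phi_a,\\
i\partial_t\phi_m&=-\tfrac14\partial_x^2\phi_m+(\epsilon+g_m|\phi_m|^2+g_{am}|\phi_a|^2)\phi_m+\tfrac{\alpha}{\sqrt2}\phi_a^2 .
\end{aligned}\tag{1}
$$

They conserve $N=N_a+2N_m=\int(|\phi_a|^2+2|\phi_m|^2)\,dx$. We take $\alpha>0$ and $g_m<0$, and put

$$
\kappa=\tfrac12|g_m|N,\qquad \eta=\frac{\alpha}{\kappa\sqrt{|g_m|}},\qquad \mu=\frac\epsilon2-\frac{\kappa^2}8,
$$

$$
\phi_a=\frac{\kappa\, e^{-i\mu t}}{\sqrt{|g_m|}}\,a(\kappa x,\kappa^2t),\qquad
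\phi_m=\frac{\kappa\, e^{-2i\mu t}}{\sqrt{2|g_m|}}\,v(\kappa x,\kappa^2t).
$$

The remaining parameters are written as

$$
\frac{\epsilon}{\kappa^2}=-2\eta k_0,\qquad \frac{g_a}{|g_m|}=-\frac12+2\eta k_1,\qquad \frac{g_{am}}{|g_m|}=-\frac34+2\eta k_2 .
$$

Thus $k_1=k_2=0$ means $g_a:g_{am}:g_m=2:3:4$. From now on $x$ and $t$ are the scaled variables, and Eq. (1) reads

$$
\begin{aligned}
ia_t&=-\tfrac12a''+\tfrac18a-(\tfrac12|a|^2+\tfrac38|v|^2)a+\eta\,[v\bar a+(k_0+2k_1|a|^2+k_2|v|^2)a],\\
iv_t&=-\tfrac14v''+\tfrac14v-(\tfrac12|v|^2+\tfrac34|a|^2)v+\eta\,[a^2+2k_2|a|^2v].
\end{aligned}\tag{2}
$$

The conserved number is $n=\int\rho\,dx=2$, where $\rho=|a|^2+|v|^2$.

We consider even fields $u=(a,v)$, and $\|\cdot\|$ denotes the $H^1$ norm. Moving solutions follow by a Galilean boost. The nonlinearity is subcritical, so the standard theory [18] gives unique global $H^1$ solutions, depending continuously on data and parameters. The gauge symmetry is $(a,v)\mapsto(e^{i\sigma}a,e^{2i\sigma}v)$, and $d(u,\tilde u)$ denotes the $H^1$ distance modulo this symmetry.

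Equation (2) gives $|\dot N_a|\le2\eta\|v\|_\infty N_a$. Hence atoms cannot disappear in finite time, and complete conversion must mean $N_a(t)\to0$.

The Hamiltonian is $H_0+n/8+\eta W$, where

$$
H_0=\int\Big(\tfrac12|a'|^2+\tfrac18|v'|^2-\tfrac14|a|^4-\tfrac38|a|^2|v|^2-\tfrac18|v|^4\Big)dx,
$$

$$
W=\int\Big(\mathrm{Re}(\bar va^2)+|a|^2(k_0+k_1|a|^2+k_2|v|^2)\Big)dx .
$$

The symplectic form is $\Omega(u,\tilde u)=\mathrm{Im}\int(2\bar a\tilde a+\bar v\tilde v)\,dx$. Define

$$
M(x)=\int_0^x\rho,\qquad Y(u)=\Big(a'+\tfrac12Ma,\ \tfrac12(v'+Mv)\Big).
$$

In $\frac12\|Y\|_2^2$, the cross terms integrate by parts to $-\int\rho\,(\frac14|a|^2+\frac18|v|^2)$, which is the quartic part of $H_0$. The terms containing $M^2$ give $\frac18\int M^2M'=n^3/96$. Therefore

$$
H_0=-\frac{n^3}{96}+\frac12\|Y(u)\|_2^2. \tag{3}
$$

The differential of $n^3/96$ equals that of $n/8$ at $n=2$. Equation (2) is thus $\Omega(u_t,\cdot)=dE(u)$, with the conserved energy

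$$
E=\tfrac12\|Y\|_2^2+\eta W. \tag{4}
$$

## III. Solitonic excitations

For $0\le\theta\le\pi/2$, let

$$
a=\sqrt{w\cos\theta},\qquad v=w\sin\theta,\qquad w=\frac1{\cosh x+\cos\theta}. \tag{5}
$$

Then $\rho=(w\sinh x)'$, so $n=2$ and $M=w\sinh x=-w'/w$. It follows that $Y=0$. By Eq. (3), all these states minimize $H_0$ at $n=2$, whatever constant phases are given to the two components.

The family starts at the atomic soliton $(2^{-1/2}\,\mathrm{sech}(x/2),\,0)$ and ends at the molecular soliton $(0,\,\mathrm{sech}\,x)$. Since $\int w=2\theta/\sin\theta$, the populations are

$$
n_a=\textstyle\int a^2=2\theta\cot\theta,\qquad n_v=\int v^2=2-n_a .
$$

We need coordinates that are smooth at both ends. The function $F(b)=\frac12\int b\,(\cosh x+b)^{-1}dx$ is smooth for $b>-1$. It has $F'>0$, $F(0)=0$ and $F(1)=1$. For $z=(P,Q)\in\mathbb C^2\setminus\{0\}$, set

$$
Z(z)=\Big(P\frac{\sqrt w}{\|\sqrt w\|_2},\ Q\frac{w}{\|w\|_2}\Big),\qquad
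w=\frac1{\cosh(|z|^2x/2)+b},\qquad b=F^{-1}\Big(\frac{|P|^2}{|z|^2}\Big).
$$

These are the states (5) with arbitrary phases, rescaled by $u\mapsto cu(c\,\cdot)$ with $c=|z|^2/2$. Hence $Y(Z(z))=0$.

The profiles multiplying $P$ and $Q$ are real and normalized. So $\Omega$ pulls back to the nondegenerate form $\mathrm{Im}(2\overline{\delta P}\,\delta\tilde P+\overline{\delta Q}\,\delta\tilde Q)$, and $Z$ is a smooth symplectic embedding.

By the implicit function theorem, each even $u$ near the compact set $\Sigma=\{Z(z):|z|^2=2\}$ has a unique decomposition with small $e$,

$$
u=Z(z)+e,\qquad \Omega(e,\partial_jZ(z))=0\quad(j=1,\dots,4), \tag{6}
$$

where $\partial_j$ are the derivatives in the real coordinates of $z$. Both phase rotations are tangent to the family, so

$$
\|a\|_2^2=|P|^2+\|e_a\|_2^2,\qquad \|v\|_2^2=|Q|^2+\|e_v\|_2^2. \tag{7}
$$

**Lemma 1.** In a neighbourhood of $\Sigma$, $\ c\|e\|\le\|Y(u)\|_2\le C\|e\|$ with constants $c,C>0$.

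*Proof.* The map $Y:H^1\to L^2$ is a cubic polynomial, so it suffices to bound its derivative from below. At $Z=(a,v)$ this derivative is

$$
Y'e=\Big(e_a'+\tfrac12Me_a+\tfrac12a\,\delta M,\ \tfrac12(e_v'+Me_v+v\,\delta M)\Big),\qquad
\delta M=2\,\mathrm{Re}\!\int_0^x(\bar ae_a+\bar ve_v).
$$

The equation $Y'e=0$ is a linear first-order system for $(e_a,e_v,\delta M)$ with $\delta M(0)=0$. Its solutions are determined by $e(0)\in\mathbb C^2$. The kernel is therefore exactly the four-dimensional span of the $\partial_jZ$, and it contains no nonzero $e$ obeying (6).

For real $q$ we have $\|f'+qMf\|_2^2=\|f'\|_2^2+q^2\|Mf\|_2^2-q\int\rho|f|^2$. The profiles decay exponentially, and $M^2$ tends exponentially to a positive constant. Consequently

$$
\|e\|^2\le C\|Y'e\|_2^2+C\int \exp(-|x|/4)\,|e|^2dx .
$$

If the lower bound failed, there would be $z_j\to z$ and $e_j\rightharpoonup e$ obeying (6), with $\|e_j\|=1$ and $Y'(Z(z_j))e_j\to0$. The weighted integral converges by local compactness, so $e\neq0$. But $e$ lies in the kernel and obeys (6), a contradiction. ∎

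## IV. Conversion dynamics

Let $h(z)=W(Z(z))$ and $s=\eta t$. The reduced equations are

$$
iP_s=\partial h/\partial\bar P,\qquad iQ_s=2\,\partial h/\partial\bar Q, \tag{8}
$$

and we abbreviate them as $z_s=X_h(z)$.

For the states (5) we have $\int va^2=n_v\cot\theta$ and $\int a^4=n_v\cot^2\theta$. Integrating the identity $w''=w-3w^2\cos\theta-2w^3\sin^2\theta$ gives $2\int a^2v^2=n_a-3\int a^4$. On $|z|^2=2$, with $\chi=\arg Q-2\arg P$, we obtain

$$
h=n_v\cot\theta\,[\cos\chi-k\Psi(\theta)]+\gamma n_a,\qquad
\Psi(\theta)=\frac{\theta}{3(1-\theta\cot\theta)}-\cot\theta, \tag{9}
$$

where

$$
k=k_1-\tfrac32k_2=\frac{8g_a-12g_{am}+5g_m}{16\,\eta\,|g_m|},\qquad \gamma=k_0+\tfrac13k_1 .
$$

The parameter $\gamma$ measures the detuning, since $\epsilon=\kappa^2(2g_a-g_m)/(6|g_m|)-2\kappa^2\eta\gamma$.

Let $\tau_j>j\pi$ be the positive roots of $\tan\tau=\tau$. Logarithmic differentiation of the product formulas for $\sin\theta$ and $\sin\theta-\theta\cos\theta$ gives

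$$
\Psi=\sum_{j\ge1}\Big(\frac{2\theta}{j^2\pi^2-\theta^2}-\frac13\,\frac{2\theta}{\tau_j^2-\theta^2}\Big).
$$

All Taylor coefficients are nonnegative. Hence $\Psi$ increases from $\Psi(0)=0$ to $\Psi(\pi/2)=\pi/6$.

The reduced orbit leaving the atomic soliton has $h=2\gamma$, and Eq. (8) gives $dn_a/ds=2n_v\cot\theta\sin\chi$. Along this orbit, therefore,

$$
\cos\chi=k\Psi+\gamma\tan\theta,\qquad \theta_s=-R(\theta)\sin\chi,\qquad
R(\theta)=\frac{2\cos\theta\,(\sin\theta-\theta\cos\theta)}{\theta-\sin\theta\cos\theta}. \tag{10}
$$

Now take $\gamma=0$ and $|k|<6/\pi$. The orbit starts with $\chi=-\pi/2$, and $\sin\chi$ never vanishes. Its angle $\Theta(s)$ obeys the conversion law

$$
\boxed{\ \frac{d\Theta}{ds}=R(\Theta)\sqrt{1-k^2\Psi(\Theta)^2},\qquad\Theta(0)=0.\ } \tag{11}
$$

We have $R(0^+)=1$ and $R\simeq\frac4\pi(\frac\pi2-\theta)$ near $\pi/2$. Thus $\Theta\to\pi/2$, and $n_a$ decays as $e^{-2\lambda s}$, where

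$$
\lambda=\frac2\pi\sqrt{1-\frac{\pi^2k^2}{36}} .
$$

Call this orbit $z^0(s)$, with $z^0(0)=(\sqrt2,0)$, and put $U(s)=Z(z^0(s))$. The full field equations follow $U$ for all time.

**Theorem.** Fix $k_1,k_2$. If $|k|<6/\pi$, there are $C,\eta_0>0$ such that (A) and (B) hold for $0<\eta<\eta_0$.

**(A) Permanent conversion of pure atoms.** Let $u(0)$ be the atomic soliton $U(0)$, or any even state with $n=2$ and $\|u(0)-U(0)\|\le\eta$. There is a detuning with $|\gamma|\le C\eta$ for which the solution of Eq. (2) satisfies

$$
d\big(u(t),U(\eta t)\big)\le C\eta\qquad\text{for all }t\ge0. \tag{12}
$$

In particular, $N_a(t)/N=\Theta\cot\Theta+O(\eta)$ uniformly in time, and $\limsup_{t\to\infty}N_a(t)/N\le C\eta^2$.

**(B) Exactly complete conversion.** For $\gamma=0$ there is an even solution with $n=2$ that satisfies (12), so that $N_m(0)/N\le C\eta^2$. For some constant phase $\sigma_\infty$ and all $t\ge0$, it obeys

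$$
\big\|u(t)-(0,\,e^{i\sigma_\infty}\mathrm{sech}\,x)\big\|\le Ce^{-(\lambda-C\eta)\eta t}. \tag{13}
$$

**(C) Edge of the window.** If $|k|>6/\pi$, there is $c>0$ with the following property. Given $S,\Gamma>0$, for all sufficiently small $\eta$ and all $|\gamma|\le\Gamma$, the solution starting at the atomic soliton has $N_a(t)/N\ge c$ for $0\le t\le S/\eta$.

The constants in (A) and (B) are uniform on compact subsets of $\{(k_1,k_2):|k|<6/\pi\}$, so these statements cover an open set of couplings. In the original units, the window is

$$
\alpha>\frac{\pi}{192}\,N\sqrt{|g_m|}\;|8g_a-12g_{am}+5g_m| . \tag{14}
$$

The slow time $s$ equals $\frac12\alpha N\sqrt{|g_m|}$ times the physical time.

## V. Proof of the theorem

Throughout, $n=2$, the $k_j$ are bounded, and constants do not depend on $\eta$. We regard all quantities as functions of $s$.

### A. Motion near the soliton family

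Differentiating (6) in $t$ gives

$$
\sum_l\big[\Omega(\partial_lZ,\partial_jZ)-\Omega(e,\partial_l\partial_jZ)\big]\dot z_l
=\mathrm{Re}\langle Y(u),Y'(u)\partial_jZ\rangle+\eta\,dW(u)\,\partial_jZ .
$$

Both $Y(Z)$ and $Y'(Z)\partial_jZ$ vanish. The right side is therefore $\eta\,\partial_jh+O(\|e\|^2+\eta\|e\|)$, and

$$
z_s=X_h(z)+O(\|e\|+\|e\|^2/\eta). \tag{15}
$$

Put $D=h(z)-E/\eta$. Every term of $W$ contains at least two atomic factors, so $|W(u)-h(z)|\le C(|P|\,\|e\|+\|e\|^2)$. By Eq. (4),

$$
\tfrac12\|Y\|_2^2=-\eta D+\eta\,[h(z)-W(u)].
$$

For small $\eta$, Lemma 1 then yields

$$
\|e\|^2\le C(\eta|D|+\eta^2|P|^2),\qquad |D|\le C(\|e\|+\|e\|^2/\eta). \tag{16}
$$

**Lemma 2.** Fix $L,S>0$ and suppose that $\|e(s_0)\|\le L\eta$. For small $\eta$, the decomposition (6) persists for $|s-s_0|\le S$. On this interval $\|e\|+|D|\le C_{L,S}\,\eta$, and $z$ stays within $C_{L,S}\,\eta$ of the solution of (8) through $z(s_0)$.

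*Proof.* By (16), $|D(s_0)|\le C_L\eta$. Since $E$ is conserved and $dh(X_h)=0$, Eqs. (15) and (16) give $|D_s|\le C(|D|+\eta)$. Gronwall's inequality bounds $D$, and (16) then bounds $e$.

By (7), $|z|^2=2-\|e\|_2^2$, so $u$ cannot leave the neighbourhood of $\Sigma$. The remainder in (15) is $O(\eta)$, and a second use of Gronwall's inequality bounds the error in $z$. ∎

*Proof of (C).* Choose $\theta_0<\pi/2$ with $|k|\Psi(\theta_0)=1+\nu$ and $\nu>0$. If the orbit (10) reaches $\theta_0$, then $|\gamma|\tan\theta_0\ge\nu$. Everywhere on that orbit, $|\gamma|\tan\theta\le1+\pi|k|/6$. Thus $\theta$ stays below a constant smaller than $\pi/2$ and independent of $\gamma$. Lemma 2 and Eq. (7) finish the proof. ∎

### B. Coordinates near the molecular soliton

Assume $|k|<6/\pi$ from now on. Near $P=0$, follow $\sigma=\arg Q$ continuously and put $p=Pe^{-i\sigma/2}$. Then $h$ is a smooth function of $p$ and $|z|^2$, and Eq. (8) becomes

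$$
ip_s=\partial h/\partial\bar p,\qquad \sigma_s=-2\,\partial h/\partial|z|^2=O(|p|^2).
$$

Let $h_0(p)$ be the value of $h$ at $|z|^2=2$ and $\gamma=0$. Equation (9) gives

$$
h_0=\frac2\pi\,\mathrm{Re}\,p^2-\frac k3|p|^2+O(|p|^4).
$$

This is a nondegenerate saddle with exponents $\pm\lambda$.

By the Morse lemma there are smooth coordinates $(\xi,\zeta)$ in which $h_0=\xi\zeta$. Its Hamiltonian vector field is then $(-\Lambda\xi,\Lambda\zeta)$, with $\Lambda$ smooth. We label the coordinates so that $\Lambda(0)=\lambda$ and $z^0$ arrives along $\zeta=0$, $\xi=\xi^0(s)>0$. Note that $|P|$ is comparable to $|\xi|+|\zeta|$.

For solutions of the field equations, (7) and (15) give

$$
h=\xi\zeta+\gamma|P|^2+O(|P|^2\|e\|^2), \tag{17}
$$

$$
\xi_s=-\Lambda\xi+r_1,\qquad \zeta_s=\Lambda\zeta+r_2,\qquad
|r_1|+|r_2|\le C(\|e\|+\|e\|^2/\eta+|\gamma||P|), \tag{18}
$$

$$
|\sigma_s|\le C(|P|^2+\|e\|+\|e\|^2/\eta). \tag{19}
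$$

Take $\delta$ so small that, for $|\xi|,|\zeta|\le2\delta$, we have $|P|\le1$, $\Lambda\ge\lambda/2$ and $\partial_\xi(\Lambda\xi)\ge\lambda/2$. The constants in (16)–(19) do not change when $\delta$ is decreased. Define $S$ by $\xi^0(S)=\delta$.

We shall use one comparison estimate twice. Suppose that $|\xi|\le2\delta$ and $|\zeta|+|r_1|=O(\eta)$ on an interval starting at $S$, and that $\xi(S)=\delta+O(\eta)$. Then $|\xi-\xi^0|_s\le-\frac\lambda2|\xi-\xi^0|+C\eta$. Hence, uniformly in the length of the interval,

$$
|\xi-\xi^0|\le C\eta. \tag{20}
$$

### C. Proof of (A)

We vary $\gamma$ over $[-K\eta,K\eta]$. The constants are chosen in the order $\delta$, then $K\ge1$, then $\eta_0\le1/K$.

The initial condition gives $\|e(0)\|=O(\eta)$ and $E/\eta=2\gamma+O(\eta)$, with constants independent of $K$. Lemma 2 proves (12) up to $s=S$. It also gives $\xi(S)=\delta+O_{\delta,K}(\eta)$, and $\|e(S)\|+|D(S)|\le C_\delta\eta$ with $C_\delta$ independent of $K$.

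By (17), at $s=S$,

$$
\xi\zeta=\gamma(2-|P|^2)+O_\delta(\eta).
$$

For $K$ large and $\eta$ small, the endpoint values $\gamma=\pm K\eta$ therefore give

$$
\pm\zeta(S)\ge\frac{K\eta}{3\delta}. \tag{21}
$$

Consider the rectangle

$$
\mathcal B=\{|\xi|\le2\delta,\ |\zeta|\le K\eta/(4\delta)\}.
$$

While the solution is in $\mathcal B$, Eq. (17) gives $|D|\le CK\eta+C\|e\|^2$. By (16) and (18),

$$
\|e\|^2\le CK\eta^2,\qquad |r_1|+|r_2|\le C_1K\eta, \tag{22}
$$

where $C_1$ is independent of $\delta$ and $K$. In particular, the decomposition (6) persists there.

Fix $\delta<\lambda/(8C_1)$. On the sides $|\zeta|=K\eta/(4\delta)$ we then have $\Lambda|\zeta|>|r_2|$, so the motion is strictly outward. On the sides $|\xi|=2\delta$ it is strictly inward for small $\eta$.

Let $I_+$ be the set of $\gamma$ for which the solution either lies above $\mathcal B$ at time $S$, or lies in $\mathcal B$ at that time and first leaves through the upper side. Define $I_-$ in the same way for the lower side. These sets are disjoint. They are relatively open, by continuous dependence and the strict crossing. By (21), each contains one endpoint of the interval.

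An interval is connected, so some $\gamma$ belongs to neither set. The corresponding solution stays in $\mathcal B$ for all $s\ge S$. Equations (20) and (22) now give (12) for all time. Finally, the atomic component of $U(s)$ tends to zero, so (12) implies $\limsup N_a/N\le C\eta^2$. ∎

### D. Proof of (B)

Set $\gamma=0$. For large $T$, let $u^T$ be the solution of (2) that equals $U(T)$ at $s=T$. At that time $e=0$ and $h=0$, so $E=0$ and $D=h$.

We follow $u^T$ backwards in the cone

$$
0<\xi\le\delta,\qquad |\zeta|\le L\eta\,\xi,
$$

with $L\ge1$ and $L\eta\le1$. In this cone, Eqs. (16)–(18) give

$$
\|e\|\le C\sqrt L\,\eta\,\xi,\qquad |r_1|+|r_2|\le C_2\,\eta\,(\sqrt L+L\delta)\,\xi, \tag{23}
$$

where $C_2$ is independent of $L$ and $\delta$. Consequently

$$
\big|(\zeta/\xi)_s-2\Lambda\,\zeta/\xi\big|\le2C_2\,\eta\,(\sqrt L+L\delta).
$$

Choose $L$ large and $\delta$ small, so that the right side is less than $\lambda L\eta$. On the sides of the cone, $|\zeta/\xi|$ then increases strictly with $s$. The backward solution cannot leave through those sides.

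In the cone, $(\ln\xi)_s=-\Lambda+O(\eta)\le-\lambda/4$. So the backward solution reaches $\xi=\delta$ in finite time. Translate time so that this happens at $s=S$, and call the translated final time $T'$. Since $(\ln\xi)_s$ is bounded and $\xi^0(T)\to0$, we have $T'\to\infty$ as $T\to\infty$.

On $[S,T']$ the integral of $\xi$ is uniformly bounded, and $\Lambda=\lambda+O(\xi)$. Together with (19) and (23), this gives

$$
\xi(s)\le Ce^{-(\lambda-C\eta)s},\qquad \|e\|+|\zeta|\le C\eta\,\xi,\qquad |\sigma_s|\le C\xi. \tag{24}
$$

Equation (20) proves (12) on $[S,T']$. Lemma 2, applied backwards from $S$, proves it on $[0,S]$. By (24), Eq. (13) holds on $[0,T']$ with $\sigma_\infty$ replaced by $\sigma(T')$. All constants are independent of $T$.

It remains to let $T\to\infty$ at fixed $\eta$. The solutions are bounded in $H^1$, and their time derivatives are bounded in $H^{-1}$. Along a subsequence, $e^{i\sigma(T')}$ converges, and $u^T$ converges weakly in $H^1$ at each time and locally uniformly in $(x,t)$.

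The limit solves (2) and is bounded in $H^1$. In one dimension $H^1\subset L^\infty$, so an $L^2$ Gronwall estimate identifies it with the usual $H^1$ solution. Bounds (12) and (13) pass to the limit by weak lower semicontinuity. By (13) the limit converges strongly to a molecular soliton, so conservation of $n$ gives $n=2$ at all times. ∎

The Morse coordinates and all the choices above can be made locally uniformly in $(k_1,k_2)$. This gives the stated uniformity of the constants.

## VI. Conclusion

The mean-field equations of Ref. [13] admit a true soliton-to-soliton reaction at finite particle number. The mixing angle follows Eq. (11), the allowed couplings are given by Eq. (14), and the error is bounded uniformly in time. In (A) the initial state may be exactly atomic. In (B) the final state is exactly molecular.

The ratio 2:3:4 has a simple origin. The computation leading to Eq. (3) works for any number of species whose attractive couplings are proportional to $m_i+m_j$. The binding energy then depends only on the total mass and not on the composition.

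The result has definite limits. It concerns attractive couplings within $O(\eta)$ of this ratio, and not the repulsive gray-soliton regime of Ref. [13]. We have not shown that a single solution can be exactly pure at both ends. Statement (C) covers only times of order $1/\eta$. Finally, the molecular soliton is a saddle, so permanent conversion requires a tuned detuning and will be sensitive to losses and quantum fluctuations [19], which Eq. (1) omits.
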